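# Berenstein–Kirillov groups of large rank are not finitely presented

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Berenstein–Kirillov group $BK_n$ is generated by the Bender–Knuth involutions on semistandard Young tableaux with entries at most $n$. Finding a presentation of it has been an open problem. We prove that for all sufficiently large $n$ it has no finite presentation, and is not even of type $FP_2$. We also prove that for large $n$ it differs from its birational analogue, contrary to an expectation of Chmutov, Glick and Pylyavskyy. Finally, we give an explicit relation in $BK_4$ that does not follow from the cactus and braid relations.

## 1. Introduction

Let $BK_n$ be the group generated by the Bender–Knuth involutions $t_1,\dots,t_{n-1}$, acting on semistandard tableaux of all straight shapes with entries in $\{1,\dots,n\}$. Berenstein and Kirillov [BK95] introduced this group and found several relations in it, including $(t_1t_2)^6=1$.

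Chmutov–Glick–Pylyavskyy [CGP], Halacheva [H] and Berenstein–Kirillov [BK16] showed that $BK_n$ is a quotient of the cactus group. It is the image of that group acting on $\mathfrak{gl}_n$-crystals. The best previous description was therefore that $BK_n$ is a quotient of the *reduced cactus group*, the finitely presented group obtained by adding the relation $(t_1t_2)^6=1$.

Three problems remained.

1. Find a presentation of $BK_n$. Frieden, Pylyavskyy and Rybnikov [FPR, §1.1] describe this as open and apparently hard.
2. Decide whether $BK_n$ equals the group $BK_n^{\rm bir}$ generated by the birational lifts of the $t_i$. Equality is expected in [CGP, Remark 1.3].
3. Decide whether $BK_n$ has any relation beyond those of the reduced cactus group [CGP, Remark 1.9]. None was known; see also [ATF].

**Theorem A.** *There is $n_0$ such that for every $n\ge n_0$ the group $BK_n$ is not of type $FP_2$. In particular, it is not finitely presented, and the kernel of the cactus group action on $\mathfrak{gl}_n$-crystals is not the normal closure of a finite set.*

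**Theorem B.** *For all sufficiently large $n$, the tropicalization map $BK_n^{\rm bir}\to BK_n$ is not injective.*

**Theorem C.** *For every $n\ge4$, the relation*
$$(t_3t_2t_1t_2t_3t_1t_2t_1)^6=1$$
*holds in $BK_n$ and fails in the reduced cactus group. In cactus generators it reads $(q_{[1,3]}q_{[3,4]})^6=1$.*

Our proof gives no numerical value for $n_0$. It does not decide whether $BK_4$ is finitely presented.

### Outline

Let $\mathcal P_n$ be the kernel of the map $BK_n\to S_n$, $t_i\mapsto(i\ \ i{+}1)$, and put $\mathcal P_\infty=\bigcup_n\mathcal P_n$. Consider the following property.

> $(*)$ If $D$ is a nontrivial normal subgroup of $\mathcal P_\infty$, and $H_1,H_2\le\mathcal P_\infty$ are nontrivial subgroups normalized by $D$, then $[H_1,H_2]\neq1$.

Section 3 finds elements of $BK_4$ that rotate a family of closed polygonal curves, and proves Theorem C. Section 4 combines these rotations with Ramsey's theorem to show that $(*)$ is false.

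Section 5 shows that type $FP_2$ would give an action on a tree that is incompatible with the failure of $(*)$. This proves Theorem A. Section 6 shows that equality with the birational groups would imply $(*)$, which proves Theorem B.

## 2. Preliminaries

Write $r_+=\max(r,0)$ and $[g,g']=g^{-1}g'^{-1}gg'$. Products act from right to left.

Let $X_n$ be the space of real arrays $x=(x_{j,i})_{1\le i\le j\le n}$, with the sup norm. We call $x^{(j)}=(x_{j,i})_i$ the $j$-th *level*. The *weights* of $x$ are
$$a_j=\sum_i x_{j,i}-\sum_i x_{j-1,i}.$$
A *pattern* is a nonnegative array satisfying the interlacing inequalities $x_{j+1,i}\ge x_{j,i}\ge x_{j+1,i+1}$. Integer patterns encode tableaux, with $x^{(j)}$ the shape formed by the entries at most $j$.

By [BK95], the involution $t_j$ changes only level $j$, according to
$$x_{j,i}\longmapsto \min(x_{j+1,i},x_{j-1,i-1})+\max(x_{j+1,i+1},x_{j-1,i})-x_{j,i}. \tag{2.1}$$
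Nonexistent entries are omitted. This is the tropicalization, under $(+,\times)\to(\max,+)$, of
$$x_{j,i}\longmapsto \frac{x_{j+1,i+1}+x_{j-1,i}}{x_{j,i}\,(x_{j+1,i}^{-1}+x_{j-1,i-1}^{-1})}. \tag{2.2}$$
The maps (2.2) generate $BK_n^{\rm bir}$.

Formula (2.1) defines a continuous, positively homogeneous, piecewise-linear involution of $X_n$ that exchanges $a_j$ and $a_{j+1}$. Its linear pieces are integral and have determinant $(-1)^j$. Products of these maps are therefore Lipschitz and preserve *lattice length*. Here the segment from $x$ to $x+se$, with $e$ a primitive integer vector, has lattice length $|s|$.

The maps (2.1) commute with the following operations:

- adding a constant to all entries;
- adding a multiple of the array $\kappa_{j,i}=j+1-2i$, which has zero weights;
- the *duality* $x_{j,i}\mapsto-x_{j,j+1-i}$, which negates the weights.

The first two operations can move any array to a pattern. By homogeneity and continuity, a word that is trivial on tableaux is therefore trivial on $X_n$. Thus $BK_n$ acts faithfully on $X_n$. It also acts on $X_N$ for $N\ge n$, through the first $n$ levels, so $BK_n\subset BK_N$. Elements of $\mathcal P_n$ preserve all weights.

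We use two standard facts about tableaux.

**(F1)** The element $q_j=t_1(t_2t_1)\cdots(t_j\cdots t_1)$ is an involution. The elements $s_j=q_jt_1q_j$ are the Lascoux–Schützenberger reflections, and they generate a copy of $S_n$ [BK95; H]. To apply $s_j$, read the rows from bottom to top and match each $j+1$ with a later $j$, as parentheses. Then replace the unmatched subword $j^r(j+1)^{r'}$ by $j^{r'}(j+1)^r$.

**(F2)** For $r,m\ge1$, there is an element of $BK_{r+m}$ with the following property. It sends every tableau to one whose first $m$ levels form the jeu de taquin rectification of the skew subtableau on the letters $r+1,\dots,r+m$, relabelled $1,\dots,m$. The rectification depends only on the reading word [CGP, §§2–3].

We will also use the following observation twice.

**Lemma 2.1.** *Let $f$ be continuous and linear on each chamber of a finite hyperplane arrangement. Let $B$ be an open ball that meets only those hyperplanes of the arrangement which are parallel to a vector $e$. Then there is a vector $e_f$ such that $f(x+se)=f(x)+se_f$ whenever $x,x+se\in B$.*

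*Proof.* The linear pieces on adjacent chambers in $B$ agree on their common wall. Hence they agree on $e$. ∎

## 3. Invariant curves for four letters

### 3.1. Coordinates and invariants

By subtracting a constant and a multiple of $\kappa$, normalize $x\in X_4$ to have levels
$$(a_1),\qquad(\nu_1,\nu_2),\qquad(\mu_1,z,\mu_3),\qquad(\lambda_1,0,0,\lambda_4).$$
Normalization commutes with $BK_4$ and preserves differences of weights. All formulas in this section and in Lemma 4.1 refer to the normalized array. Put
$$E=a_1+a_2+a_3+a_4,\qquad F(z)=\sum_{i=1}^3\max(z,a_i)+(z+a_4)_+-2z,$$
and define
$$
\begin{aligned}
w&=\max(\mu_1,E-\mu_3)=\mu_1+(z+a_4)_+,\\
y&=\max(\nu_1-\mu_1,\mu_3-\nu_2)=\nu_1-\mu_1+(a_3-z)_+,\\
y'&=\max(z-\nu_1,\ \nu_2-z,\ a_1-\nu_1,\ \nu_2-a_1)=F(z)-w-y,\\
p&=\max(|z|,\ y,\ y',\ z+a_4-w,\ E-z-a_4-w),\\
h&=p+w.
\end{aligned}
$$
The functions $(\lambda_1,a_1,\dots,a_4,w,z,y)$ are global piecewise-linear coordinates on normalized arrays. They arise from $(\lambda_1,a_1,\dots,a_4,\mu_1,z,\nu_1)$ by a change of variables with integral unitriangular pieces.

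Let $c$ be the largest of the twelve differences $x_{j,i}-x_{j+1,i}$ and $x_{j+1,i+1}-x_{j,i}$.

**Lemma 3.1.**

1. *Both $t_1$ and $t_2$ preserve $w$ and $z$. The map $t_1$ preserves $y$ and $y'$, while $t_2$ exchanges them.*
2. *The group $S_4=\langle s_1,s_2,s_3\rangle$ preserves $w$, $p$ and $\max(|z|,y)$.*
3. *The group $BK_4$ preserves $c$. For every $x$, the equality*
$$c=p+(E_+-h)_+ \tag{3.1}$$
*holds at $x$ or at $s_3t_3x$.*

*Proof.* We compute with the birational maps (2.2), taking $x_{4,2}=x_{4,3}=1$, and then tropicalize. Set
$$W=\frac{\mu_1}{\lambda_1}+\frac{\lambda_4}{\mu_3},\qquad U=\frac1{\mu_1}+\mu_3,\qquad Z=z+\frac1z,$$
$$Y=\frac{\nu_1}{\mu_1}+\frac{\mu_3}{\nu_2},\qquad Y'=\frac{z+a_1}{\nu_1}+\frac{\nu_2}{z}+\frac{\nu_2}{a_1}.$$
The sum $\Phi=W+U+Z+Y+Y'$ is the usual potential of the geometric crystal [BKz]. It tropicalizes to $c$.

Changing one entry by (2.2) exchanges the sum of the terms of $\Phi$ having that entry in the numerator with the sum of those having it in the denominator. Consequently:

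- every $t_j$ preserves $\Phi$;
- $t_1$ preserves $Y$ and $Y'$, and $t_2$ exchanges them;
- $t_3$ exchanges $W$ with $U+Y$ and preserves $Z+Y'$.

Since $t_1,t_2$ do not change levels 3 and 4, part 1 follows.

The element $s_0=t_3(t_2t_1t_2)t_3$ therefore preserves $W$ and $Z+Y'$. From $q_3=q_2t_3t_2t_1=t_1t_2t_3q_2$ we obtain $s_3=q_2s_0q_2$. Thus $s_3$ preserves $W$ and $Z+Y$, and so do $s_1$ and $s_2$. Hence $S_4$ preserves
$$\Phi-W-\frac{1+\lambda_1\lambda_4}{\lambda_1W}
=Z+Y+Y'+\frac{\mu_1\mu_3+\lambda_1\lambda_4/(\mu_1\mu_3)}{\lambda_1W}.$$
The right side is subtraction-free and tropicalizes to $p$. Also $\lambda_1W$ tropicalizes to $w$. This proves part 2.

Finally, $\Phi-W$ is $S_4$-invariant and tropicalizes to the right side of (3.1). Every term of $\Phi$ occurs in $\Phi-W$ or in $(\Phi-W)\circ t_3=W+Z+Y'$. This proves part 3. ∎

### 3.2. Reflections of polygons

Fix $\lambda_1$, the weights, and $w$. Then $p$ is a maximum of nonconstant affine functions of $(z,y)$. Its sublevel set at a value $p$ is the compact convex set
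$$\Pi:\qquad |z|\le p,\qquad E-h\le z+a_4\le h,\qquad F(z)-h\le y\le p. \tag{3.2}$$
In particular, every array has $p\ge0$ and $h\ge E/2$. The height of $\Pi$ above $z$ is
$$H(z)=h+p-F(z).$$
If $\Pi$ has interior, then the level set is $\partial\Pi$. In this case we call it a *nondegenerate curve* and write $\ell$ for its lattice length. Such curves fill a dense subset of each $(z,y)$-plane.

By Lemma 3.1, the element $\rho=(t_1t_2)^3\in\mathcal P_4$ acts by $y\mapsto y'$ and commutes with $s_1,s_2$. Put $\rho_j=s\rho s^{-1}$, where $s\in S_4$ is any permutation with $s(4)=j$.

**Proposition 3.2.** *Each nondegenerate curve has a parametrization by lattice length, $\theta\in\mathbb R/\ell\mathbb Z$, in which $\rho_j$ acts as $\theta\mapsto\theta_j-\theta$. Here $\theta_j=A_j-B_j$, where*
$$
\begin{aligned}
A_j&=\Big(p-h_++a_j-\sum_{i\ne j}(a_i+a_j-h)_+\Big)_+,\\
B_j&=\Big(h-(p+a_j)_+-\sum_{i\ne j}(a_i-p)_+\Big)_+.
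\end{aligned}\tag{3.3}
$$

*Proof.* The subset of $\partial\Pi$ where $\max(|z|,y)=p$ is a proper closed arc. It consists of the top side together with any vertical sides lying on $z=\pm p$. Measure $\theta$ clockwise from the clockwise end $O$ of this arc.

Each $s_i$ has Jacobian $-1$ and acts on $(\lambda_1,a_1,\dots,a_4,w)$ by a transposition. It therefore preserves the orientation of the $(z,y)$-planes. This follows first for generic parameters and then for all parameters by continuity. By Lemma 3.1, $s_i$ carries each curve to the curve with permuted weights, and it preserves the distinguished arc. Hence it preserves $\theta$, and it suffices to treat $j=4$.

The map $\rho$ exchanges the top and bottom of each vertical chord. So it acts on $\partial\Pi$ as the reflection exchanging the ends of the right vertical side, which may be a single point. That side has length $H(\min(p,h-a_4))_+$. The point $O$ is its bottom end if the side lies on $z=p$, and its top end otherwise.

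Since $F(z)\ge2z+a_4$, we have $H(\max(p,h-a_4))\le0$. In all cases, therefore,
$$\theta_4=H(h-a_4)_+-H(p)_+.$$
Substituting the definition of $F$ gives (3.3). ∎

For $\beta\in\mathbb Z^4$ with sum zero, the element
$$T_\beta=\prod_{j=1}^3(\rho_j\rho_4)^{\beta_j}\in\mathcal P_4$$
rotates each nondegenerate curve by $\sum_j\beta_j\theta_j$. When $p$ and $h$ are large compared with the weights, $\ell$ is large and $\theta_j=p-h+a_j$. Hence $T_\beta\ne1$ for $\beta\ne0$. We write $T_j=\rho_{j+1}\rho_j$ for the rotation by $\theta_{j+1}-\theta_j$.

### 3.3. Proof of Theorem C

The word $t_3t_2t_1t_2t_3t_1t_2t_1$ equals $s_0q_2=q_2s_3=q_{[1,3]}q_{[3,4]}$, already in the cactus group. Since $q_2=\rho s_1s_2s_1$, in $BK_4$ it equals $\rho_4\cdot(13)(34)$. Its cube is $\rho_4\rho_1\rho_3$, which reflects every nondegenerate curve. Its sixth power is therefore trivial, by density.

For independence we use a variant of Mostovoy's Gauss diagram homomorphism [M]. The cactus group has an involutive generator $q_I$ for each interval $I\subset\{1,\dots,n\}$ with $|I|\ge2$. Generators of disjoint intervals commute. For $J\subset I$ we have $q_Iq_Jq_I=q_{w_I(J)}$, where $w_I\in S_n$ reverses $I$.

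Let $\mathcal W$ be the right-angled Coxeter group with a generator $r_J$ for each three-element subset $J\subset\{1,\dots,n\}$, in which generators of disjoint subsets commute. The assignment
$$q_I\longmapsto\begin{cases}r_Iw_I,&|I|=3,\\ w_I,&|I|\ne3\end{cases}$$
respects the cactus relations in $\mathcal W\rtimes S_n$. It sends $t_1t_2=q_{[1,3]}q_{[1,2]}$ to an element of order six, so it factors through the reduced cactus group.

It sends $(q_{[1,3]}q_{[3,4]})^3$ to $r_{123}r_{234}r_{124}$. These three generators generate a free product of three groups of order two, so their product has infinite order. ∎

## 4. Property $(*)$ fails

### 4.1. Local triviality or a long orbit

**Lemma 4.1.** *There is a finite set $\mathcal F_0\subset\mathcal P_4\setminus\{1\}$ with the following property. Let $M\ge2$, and let $x\in X_4$ satisfy (3.1) and*
$$a_2-a_1>0,\qquad a_3-a_2\ge M(a_2-a_1),\qquad a_4-a_3\ge M(a_3-a_2).$$
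*Then at least one of the following holds.*

- *(a) Some element of $\mathcal F_0$ is the identity on a neighbourhood of $x$.*
- *(b) For some $j\in\{1,2\}$, the point $x$ lies on a nondegenerate curve with $\theta_{j+1}-\theta_j=a_{j+1}-a_j$ and $\ell\ge M(a_{j+1}-a_j)$.*

*Proof.* Steps 1–3 list the elements of $\mathcal F_0$ and the cases they cover.

**Step 1: some $|a_i|>c$.** Suppose $a_1>c$. The array $x+c\kappa$ is interlacing, and its $(1,1)$ entry $a_1$ exceeds its $(4,2)$ entry $c$. So the first entry of every level exceeds every entry that is not first in its level. These conditions persist under $t_2$ and $t_3$.

Formula (2.1) then splits into two parts. On the first entries, $t_2$ and $t_3$ permute the three successive differences. On the other entries, which form an array with three levels, they act as $t_1$ and $t_2$. Thus $(t_2t_3)^6$ is the identity on the open set $a_1>c$.

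By duality it is also the identity where $a_1<-c$. Its $S_4$-conjugates handle the other weights. It is nontrivial, since $t_2t_3$ cyclically permutes the five tableaux of shape $(5,2)$ and weight $(1,2,2,2)$.

**Step 2: two of the $\theta_j$ agree.** Near $x$ we have $h\ge E/2>a_2+a_3$. Formula (3.3) gives:

- if $p<a_3$, then $A_3=A_4=0$ and $B_3=B_4$;
- if $p<-a_2$, then $A_1=A_2=0$ and $B_1=B_2$;
- if $h<a_2+a_4$, then $A_2=A_3$ and $B_2=B_3=0$.

These conditions are open. By density of nondegenerate curves, $T_3$, $T_1$ or $T_2$, respectively, is the identity near $x$. We may now assume
$$|a_i|\le c\ \text{ for all }i,\qquad p\ge\max(a_3,-a_2),\qquad h\ge a_2+a_4. \tag{4.1}$$

**Step 3: some $T_\beta$ makes a full turn.** Suppose that
$$h<0,\qquad p<-a_1,\qquad h<a_3+a_4. \tag{I}$$
Put $r=h-a_4$. The following strict inequalities hold at $x$, and hence nearby:
$$E-h-a_4<a_1<-p,\qquad a_1<r<\min(a_3,p),\qquad h>a_2+a_3.$$
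For $-p\le z\le r$ we have $H(z)=p+h-a_3-(a_2-z)_+$. At $x$ this is at least $h-a_2-a_3>0$. Thus, on nondegenerate curves through nearby points, $z$ ranges over exactly $[-p,r]$. On these curves (3.3) gives
$$\theta_1=0,\qquad \theta_2=(p+\min(a_2,r))_+=H(r)-H(-p),\qquad \theta_3=p+r,\qquad \theta_4=H(r).$$
The bottom boundary has integer slopes, so
$$\ell=2(p+r)+H(r)+H(-p)=-3\theta_1-\theta_2+2\theta_3+2\theta_4.$$
Hence $T_{(-3,-1,2,2)}$ is the identity near $x$.

This argument used only (I), (4.1) and $a_1<a_2<a_3<a_4$. Duality followed by the reversal in $S_4$ sends $(a_1,\dots,a_4,p,h)$ to $(-a_4,\dots,-a_1,p,h-E)$. It preserves the ordering and (4.1), and it exchanges (I) with
$$h<E,\qquad p<a_4,\qquad h<a_3+a_4. \tag{II}$$
So a conjugate of the same element handles (II).

**Step 4: the remaining case.** Assume (4.1), and that (I) and (II) both fail. We claim that for $j=1$ or $j=2$,
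$$|a_j|,|a_{j+1}|\le p,\qquad a_{j+1}+a_4\le h,\qquad H(a_2)\ge a_{j+2}-a_{j+1}. \tag{4.2}$$
We have
$$H(a_2)=p-a_3+h-(a_2+a_4)_+.$$
By (4.1), this is at least $a_4-a_3$ if $h\le0$ or $p\ge a_4$.

If $p\ge-a_1$, take $j=1$. Only the last inequality of (4.2) needs checking, and only when $h>0$ and $p<a_4$. Then $p<c$, so (3.1) gives $h<E$. Since (II) fails, $h\ge a_3+a_4$. Also $a_2+a_4>E/2>0$. Hence $H(a_2)\ge a_3-a_2$.

If $p<-a_1$, take $j=2$. Again $p<c$, so (3.1) gives $h<E_+$. But $E-h\le a_1+a_3<0$, so $h<0$. Since (I) fails, $h\ge a_3+a_4$. This proves the claim.

For $i\in\{j,j+1\}$, formula (3.3) now reads
$$\theta_i=(p-h_++a_i)_+-(h-a_i-\max(p,a_4))_+.$$
This equals $a_i+a_4-h$ if $p<a_4$, and $a_i+p-h_+$ if $p\ge a_4$. Thus $\theta_{j+1}-\theta_j=a_{j+1}-a_j$.

Every $z\in[a_j,a_{j+1}]$ satisfies the first two conditions of (3.2), and $H(a_2)>0$. So $\Pi$ has interior. The slopes of $F$ lie in $[-2,2]$, so
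$$\ell\ge H(a_2)\ge M(a_{j+1}-a_j).$$
This is alternative (b). ∎

### 4.2. Long orbits give local triviality

Let $D_0$ consist of the elements of $\mathcal P_\infty$ that fix every array with $a_5=a_6$. It is a normal subgroup of $\mathcal P_\infty$.

By (3.3), $T_1$ fixes every array with $a_1=a_2$. Hence $D_0$ contains an $S_6$-conjugate of $T_1$ and is nontrivial. Since each $v\in D_0$ is Lipschitz, there is a constant $C_v$ with
$$\|vx-x\|\le C_v|a_5-a_6|. \tag{4.3}$$
We regard the curves of Section 3 as curves in $X_n$, along which only the first three levels vary.

**Lemma 4.2.** *Let $j\in\{1,2\}$, $T=T_j$ and $v\in D_0\cap\mathcal P_n$, where $n\ge6$. There is an integer $M_0$ with the following property. Suppose $x\in X_n$ satisfies $\tau:=a_{j+1}-a_j>0$ and $|a_5-a_6|\le\tau$. Suppose also that $x$ lies on a nondegenerate curve with $\theta_{j+1}-\theta_j=\tau$ and $\ell\ge M_0\tau$. Then $[T,vTv^{-1}]$ is the identity near $T^ix$ for some $0\le i<M_0$.*

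*Proof.* All constants below are independent of $x$. Let $\mathcal N$ be the open invariant set of arrays with $|a_{j+1}-a_j|<2\tau$ and $|a_5-a_6|<2\tau$. By (3.3) and (4.3), there is $C$ such that, on $\mathcal N$, we have $|\theta_{j+1}-\theta_j|\le C\tau$ and the maps $T^{\pm1},v^{\pm1}$ move points by at most $C\tau$.

Choose a finite hyperplane arrangement on whose chambers $T^{\pm1}$, $v^{\pm1}$, $w$ and $p$ are linear. The curves have a bounded number of sides, whose primitive directions $e$ lie in a fixed finite set. Choose $L>100\,C\max\|e\|$.

The points $T^ix$, $0\le i<M_0$, are spaced at lattice distance $\tau$ along the curve. On any side, only boundedly many of them lie within $L\tau$ of an endpoint or of a hyperplane not parallel to that side. So, for large $M_0$, some $x'=T^ix$ has neither property. Let $e$ be the direction of its side, and let $B$ be the open ball of radius $L\tau$ about $x'$.

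Apply Lemma 2.1 in $B$. The weights, the levels numbered 4 and higher, and the functions $w,p$ are constant on the side. Hence they are invariant under translation along $e$ throughout $B$.

For $f\in\{T^{\pm1},v^{\pm1}\}$, the vector $e_f$ is integral. Along the chord of $B$ through $x'$ in direction $e$, the displacement of $f$ is at most $C\tau$. By the choice of $L$, this forces $e_f=e$.

Now let $u\in\mathcal N$ lie within $L\tau/2$ of $x'$. The chord of $B$ through $u$ in direction $e$ lies on the curve through $u$. By Proposition 3.2 and continuity,
$$T(u)=u+\varphi(u)e,$$
where $\varphi$ is invariant under translation along $e$. Within $L\tau/4$ of $x'$, it follows that
$$vTv^{-1}(u)=u+\varphi(v^{-1}u)e$$
has the same form. Two such shears commute. Starting near $x'$, every point involved in evaluating their commutator stays in this region. ∎

### 4.3. From local identities to a global one

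**Theorem 4.3.** *Property $(*)$ is false.*

*Proof.* Assume $(*)$. Let $D$ be a nontrivial normal subgroup of $\mathcal P_\infty$. For $1\ne u\in\mathcal P_\infty$, write $\langle u\rangle^D$ for the group generated by the $D$-conjugates of $u$. Then:

1. $\langle u\rangle^D$ is nonabelian.
2. $D\cap\langle u_1\rangle^D\cap\dots\cap\langle u_r\rangle^D\ne1$ for any nontrivial $u_1,\dots,u_r$.

The first statement is immediate. For the second, a nontrivial subgroup $H$ normalized by $D$ satisfies $1\ne[H,D]\subset H\cap D$. Two nontrivial normal subgroups of $D$ satisfy $1\ne[H_1,H_2]\subset H_1\cap H_2$. Now use induction.

**Local identities with a uniform radius.** By statement 1, choose $v_j\in D_0$ with $[T_j,v_jT_jv_j^{-1}]\ne1$, for $j=1,2$. Choose $n\ge6$ with $v_1,v_2\in\mathcal P_n$. Take $M\ge2$ at least as large as both constants $M_0$ from Lemma 4.2. Let $\Omega\subset X_n$ be the polyhedral cone
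$$|a_5-a_6|\le a_2-a_1,\qquad M(a_2-a_1)\le a_3-a_2,\qquad M(a_3-a_2)\le a_4-a_3.$$

Let $\mathcal F$ consist of $\mathcal F_0$, the elements $T_j^{-i}[T_j,v_jT_jv_j^{-1}]T_j^i$ for $0\le i<M$, and the conjugates $(s_3t_3)^{-1}f(s_3t_3)$ of all these elements $f$. This is a finite set of nontrivial elements of $\mathcal P_n$. By Lemmas 3.1(3), 4.1 and 4.2, every $x\in\Omega$ with $a_2>a_1$ has a neighbourhood fixed pointwise by some $f\in\mathcal F$.

Let $\operatorname{supp}f$ be the closure of the set of points moved by $f$. It is a finite union of polyhedral cones. Hence
$$\psi(x)=\max_{f\in\mathcal F}\operatorname{dist}(x,\operatorname{supp}f)$$
is nonnegative, positively homogeneous and piecewise linear. On $\Omega$ it is positive wherever $a_2>a_1$. Subdivide $\Omega$ into finitely generated cones on which $\psi$ is linear. Checking on their generators gives $\eta>0$ such that
$$\psi\ge\eta\,(a_2-a_1)\quad\text{on }\Omega. \tag{4.4}$$

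**An identity on a region defined only by weights.** By statement 2, choose
$$1\ne g\in D_0\cap\bigcap_{f\in\mathcal F}\langle f\rangle^{D_0}.$$
For each $f$, write $g$ as a product of elements $v^{-1}f^{\pm1}v$ with $v\in D_0$. Only finitely many $v$ occur. Choose $0<\varepsilon<1/M$ with $C_v\varepsilon<\eta$ for all of them. We claim that $g$ fixes every array whose weights satisfy
$$|a_5-a_6|\le\varepsilon(a_2-a_1),\qquad a_2-a_1\le\varepsilon(a_3-a_2),\qquad a_3-a_2\le\varepsilon(a_4-a_3). \tag{4.5}$$

If $a_2=a_1$, this holds because $g\in D_0$. Otherwise, (4.4) gives $f\in\mathcal F$ that fixes the open ball of radius $\eta(a_2-a_1)$ about $x$. By (4.3), this ball contains every relevant point $vx$. So each factor $v^{-1}f^{\pm1}v$ fixes $x$, proving the claim. By duality, $g$ also fixes every array whose negated weights satisfy (4.5).

**Covering all weights.** For $N$ large, any list of $N$ real numbers contains six terms that satisfy (4.5), after reordering and possibly negating all six. This is a standard Ramsey argument; compare [BM].

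Indeed, sort the list as $b_1\le\dots\le b_N$, and colour $i<j<k$ according to whether $b_j-b_i\le b_k-b_j$. Ramsey's theorem gives a long monochromatic subsequence. After negating and reversing it if necessary, the distances from its first term at least double at each step. Thinning it gives six terms in which each gap is at most $\varepsilon$ times the next. Label these terms $a_5,a_6,a_1,a_2,a_3,a_4$, in that order.

Finally, apply statement 2 with $D=\mathcal P_\infty$. It gives $g'\ne1$ lying in the normal closure in $\mathcal P_\infty$ of $s^{-1}gs$, for every $s\in S_N$.

For any weight vector of sufficient length, one of the elements $s^{-1}gs$ fixes all arrays with those weights. Its normal closure does too, because $\mathcal P_\infty$ preserves weights. Thus $g'$ fixes every array, a contradiction. ∎

## 5. Proof of Theorem A

Fix $m\ge3$, put $k=2m$, and let $n\ge k+3$. Let $\mathcal K\subset X_n$ be the invariant cone of patterns with at most $m$ rows, meaning that $x_{j,i}=0$ for $i>m$.

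The *row vector* of the letter $j$ is $b_j=x^{(j)}-x^{(j-1)}\in\mathbb R^m$. It records the amount of that letter in each row. Put $\alpha_i=e_i-e_{i+1}\in\mathbb R^m$. On $\mathcal K$, for $j\ge m$, formula (2.1) says that $t_j$ acts by
$$(b_j,b_{j+1})\longmapsto\Big(b_{j+1}+\sum_{i<m}o_i\alpha_i,\ \ b_j-\sum_{i<m}o_i\alpha_i\Big),\qquad o_i=(x_{j+1,i+1}-x_{j-1,i})_+. \tag{5.1}$$
We call the $o_i$ the *overlaps*. When they vanish, $t_j$ simply exchanges two row vectors.

### 5.1. An invariant circle

Fix an irrational $\xi\in(0,1)$ and integers $\lambda_1>\dots>\lambda_{m-2}>30$. Put $\lambda_{m-1}=30-\xi$ and $\lambda_m=1+\xi$. Let $\Delta\subset\mathcal K$ be the set of patterns of shape $\lambda$ with weights
$$a_j=\lambda_j\ \ (j\le m-2),\qquad a_{m-1}=1,\qquad a_{k+1}=a_{k+2}=a_{k+3}=10,$$
and all other weights zero. It is invariant under $\mathcal P_n$.

For $j\le m-2$, the letter $j$ must fill row $j$. The letter $m-1$ must then lie in row $m-1$. So all points of $\Delta$ have the same first $k$ levels, which we denote by $x^\circ$.

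Let $y_i$ be the amount of the letter $k+i$ in row $m$. Then $\Delta$ is the trapezoid
$$y_1,y_2,y_3\ge0,\qquad y_1\le1,\qquad y_1+y_2+y_3=1+\xi.$$
Its vertices are
$$V_1=(0,1+\xi,0),\quad V_2=(1,\xi,0),\quad V_3=(1,0,\xi),\quad V_4=(0,0,1+\xi).$$
The group $\mathcal P_n$ acts isometrically on the circle $\partial\Delta$, which has lattice length $3+2\xi$.

The maps $t_{k+1}$ and $t_{k+2}$ also preserve $\Delta$. By (5.1), the first reverses the side $V_1V_2$ and fixes $V_4$. The second reverses $V_4V_1$. Their product is therefore a rotation by $1+\xi$, which has infinite order, and its cube lies in $\mathcal P_n$.

Let $G\le\mathcal P_n$ be the subgroup acting by rotations, and let $G_0\le G$ be the kernel of this action. Then $G$ has finite index in $BK_n$, and $G/G_0$ is an infinite finitely generated abelian group. Choose a surjective homomorphism
$$\chi:G\to\mathbb Z\qquad\text{with }G_0\subset\ker\chi.$$
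Note that $\mathcal P_k$ fixes $\Delta$ pointwise, since it preserves $\Delta$ and changes only levels below $k$.

### 5.2. Detecting nontrivial elements near the circle

Let $\gamma^{-1}\in BK_{k-1}$ be the element from (F2) that rectifies the $m$ letters $m,\dots,k-1$. Put
$$\mathcal Q=\gamma\mathcal P_m\gamma^{-1}\subset\mathcal P_k,\qquad \delta(x)=b_{k,m-1}-b_{k,m}.$$

**Lemma 5.1.** *Every nontrivial $u\in\mathcal Q$ has a $\mathcal P_k$-conjugate $v$ with the following property. There are patterns $x$ with $k$ levels and at most $m$ rows, arbitrarily close to $x^\circ$, such that $\delta(vx)\ne\delta(x)$.*

*Proof.* Write $u=\gamma u_0\gamma^{-1}$. Choose a tableau $S$ on $m$ letters with $u_0S\ne S$, and regard it as a pattern with $k$ levels.

The first $m$ levels of $\gamma^{-1}x^\circ$ vanish. Let $\zeta$ be the array whose only nonzero entries are $\zeta_{k,1}=\dots=\zeta_{k,m}=1$. For small rational $\varepsilon>0$, put
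$$x=\gamma(\gamma^{-1}x^\circ+\varepsilon^2S)+\varepsilon\zeta.$$
Then
$$ux=\gamma(\gamma^{-1}x^\circ+\varepsilon^2u_0S)+\varepsilon\zeta.$$
In both arrays, the levels $m-1,\dots,k$ are close to the strictly decreasing vector $(\lambda_1,\dots,\lambda_{m-2},1,0)$. So both are rational patterns, and no overlaps occur among the letters $m,\dots,k$. We may apply (F1) and (F2) after clearing denominators.

The letter $k$ has row vector $\varepsilon(1,\dots,1)$. The letters $m,\dots,k-1$ have row vectors of size $O(\varepsilon^2)$. Their rectifications in $x$ and $ux$ differ. Hence one of these letters, say $j$, has different row vectors $b$ and $b'$ in the two patterns. These vectors have the same sum, since $u$ preserves weights.

The element $g_1=t_{k-2}\cdots t_j$, interpreted as $1$ if $j=k-1$, moves the vector $b$ to the letter $k-1$. Now apply $s_{k-1}$, using (F1). Every $k-1$ in a row $i<m$ is matched with a $k$ in row $i+1$. Only the letters $k-1$ in row $m$ are unmatched. Afterwards the letter $k$ therefore has row vector $\pi b$, where $\pi$ is the cyclic shift taking row $i$ to row $i+1$ and row $m$ to row $1$.

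Thus $t_{k-1}s_{k-1}$ replaces the row vector $b$ of the letter $k-1$ by $\pi b$. After $r$ applications, the letter $k$ has row vector
$$\varepsilon(1,\dots,1)+b-\pi^rb.$$
The same holds with $b'$ in place of $b$.

Suppose that the two resulting values of $\delta$ agree for every $0\le r<m$. Then all cyclically consecutive differences of the coordinates of $b-b'$ are equal. These differences sum to zero, so $b-b'$ is constant. Its coordinates also sum to zero, so $b=b'$, a contradiction.

Hence $\delta(gx)\ne\delta(gux)$ for some
$$g=g_1^{-1}(t_{k-1}s_{k-1})^rg_1\in\mathcal P_k.$$
There are only finitely many choices of $j$ and $r$, so one $g$ works along a sequence $\varepsilon\to0$. Since $gx\to x^\circ$, we can take $v=gug^{-1}$. ∎

For $g\in G_0$, define
$$\Sigma(g)=\partial\Delta\cap\overline{\{x\in\mathcal K:gx\ne x\}}.$$
Call $g$ *visible* if $\Sigma(g)$ is a nonempty proper subset of $\partial\Delta$.

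**Lemma 5.2.** *The normal closure in $G$ of any nontrivial $u\in\mathcal Q$ contains a visible element.*

*Proof.* Put $\sigma=(t_kt_{k+1})^3$. Near $V_4$ in $\mathcal K$, there are no overlaps among the letters $k,k+1,k+2$. So $\sigma$ is the identity there. In particular, $\sigma\in G_0$.

Next consider patterns near $V=(\frac12,\frac12+\xi,0)\in\partial\Delta$. The six factors of $\sigma$ exchange each pair among $b_k,b_{k+1},b_{k+2}$ twice, with the corrections in (5.1). The vector $b_k$ is small and the other two are large.

At every stage, the earlier of the two large vectors has last coordinate near $\frac12<1$. So exchanges involving the small vector have no overlap. The two exchanges of the large vectors have only the overlap $o_{m-1}$, which is near $\xi$. This overlap is smaller by $\delta(x)$ when the small vector precedes the pair than when it follows the pair. Thus, near $V$,
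$$\sigma\text{ adds }\delta(x)\alpha_{m-1}\text{ to level }k+1\text{ and changes nothing else.} \tag{5.2}$$

Take $v$ from Lemma 5.1. It fixes $V_4$, so $[v,\sigma]$ is the identity near $V_4$ in $\mathcal K$.

Extend the patterns supplied by Lemma 5.1 by giving the letters greater than $k$ their row vectors at $V$. The extensions are patterns converging to $V$, because the inequalities $x_{j+1,i+1}\le x_{j,i}$ for $j\ge k$ and $i<m$ are strict at $V$.

By (5.2), the $(k+1)$-st levels of $\sigma vx$ and $v\sigma x$ differ by $(\delta(vx)-\delta(x))\alpha_{m-1}\ne0$. Hence $\Sigma([v,\sigma])$ contains $V$ but not $V_4$. ∎

**Lemma 5.3.** *Let $A\le\ker\chi$ be finitely generated, let $\chi(\omega)=1$, and let $g$ be visible. Then $\omega^ig\omega^{-i}\in A$ for only finitely many $i\in\mathbb Z$.*

*Proof.* Call $V\in\partial\Delta$ *regular* for $f\in G$ if neither $V$ nor $fV$ is a vertex and
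$$f(x+se)=f(x)+se'$$
for all $x$ near $V$ and all small $s$. Here $e$ and $e'$ are the positively oriented primitive tangent vectors at $V$ and $fV$.

By Lemma 2.1, all but finitely many points are regular for a given $f$. If $V$ is regular for $f$ and $fV$ is regular for $f'$, then $V$ is regular for $f'f$. Apply this to a finite symmetric generating set of $A$. We obtain a finite set $J\subset\partial\Delta$ such that every point outside $A\cdot J$ is regular for all of $A$.

Suppose $V$ is regular for $f\in G_0$. Near $V$, both $\mathcal K$ and the set moved by $f$ are invariant under translation along $e$. For $\mathcal K$, this holds because any supporting hyperplane through $V$ contains the whole side of $\Delta$ through $V$. So $V$ is not a boundary point of $\Sigma(f)$ in the circle.

Since $g$ is visible, $\Sigma(g)$ has a boundary point $V$. Then $\omega^iV$ is a boundary point of $\Sigma(\omega^ig\omega^{-i})$. If $\omega^ig\omega^{-i}\in A$, it follows that $\omega^iV\in A\cdot J$.

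Rotations act freely on the circle, and $\chi$ vanishes on both $A$ and $G_0$. Hence the points $\omega^iV$ lie in distinct $A$-orbits. At most $|J|$ values of $i$ can therefore occur. ∎

### 5.3. An action on a tree

We use the following theorem of Bieri and Strebel [BS, Theorem A].

> If $G$ is of type $FP_2$, $\chi:G\to\mathbb Z$ is a homomorphism, and $\chi(\omega)=1$, then $G$ is an HNN extension with stable letter $\omega$ and finitely generated base group $A\le\ker\chi$.

Consider groups acting without inversions on a tree whose vertices all have degree at least three. Call an action *ample* if it preserves no proper nonempty subtree and fixes no end. The next lemma is standard; see [S] for background.

**Lemma 5.4.** *A nontrivial group of such automorphisms that is normalized by an ample group is itself ample. An automorphism without inversion that commutes with an ample group is trivial.*

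*Proof.* Let $H\ne1$ be normalized by an ample group $H'$.

If $H$ has no hyperbolic element, then it fixes a vertex or else fixes a unique end. Its fixed subtree, or that end, would be $H'$-invariant. Both possibilities are excluded.

So $H$ has a hyperbolic element, and hence a unique minimal invariant subtree. This subtree is $H'$-invariant and must be the whole tree. The group $H$ cannot fix two ends, since it would preserve a line. It cannot fix exactly one, since $H'$ would fix it too. Thus $H$ is ample.

Finally, an automorphism commuting with $H'$ has an $H'$-invariant axis or fixed subtree. It must therefore fix the whole tree. ∎

**Proposition 5.5.** *If $BK_n$ is of type $FP_2$, then $G$ has an ample action on a tree whose restriction to $\mathcal Q$ is faithful.*

*Proof.* The finite-index subgroup $G$ is also of type $FP_2$. Take the HNN decomposition supplied by Bieri and Strebel.

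Suppose it is ascending, meaning that one associated subgroup equals $A$. Then $\ker\chi$ is the nested union of the conjugates $\omega^{-i}A\omega^i$. Every $g\in\ker\chi$ satisfies $\omega^ig\omega^{-i}\in A$ for infinitely many $i$. This contradicts Lemmas 5.2 and 5.3, since $\mathcal Q\ne1$.

Both associated subgroups are therefore proper. The Bass–Serre tree has all degrees at least four, and $G$ is transitive on its vertices. The vertex stabilizer $A$ fixes no edge at its vertex, so it fixes no end. Thus the action is ample.

If a nontrivial $u\in\mathcal Q$ acted trivially, its normal closure in $G$ would lie in $A$. This again contradicts Lemmas 5.2 and 5.3. ∎

**Proof of Theorem A.** By Theorem 4.3, there are $D,H_1,H_2$ as in $(*)$ with $[H_1,H_2]=1$. Choose $m\ge3$ such that each meets $\mathcal P_m$ nontrivially. After conjugating all three by $\gamma$, we may assume that each meets $\mathcal Q$ nontrivially.

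Let $n\ge n_0:=2m+3$, and suppose that $BK_n$ is of type $FP_2$. Each of $D\cap G$, $H_1\cap G$ and $H_2\cap G$ acts nontrivially on the tree of Proposition 5.5.

By Lemma 5.4, $D\cap G$ acts amply. It normalizes $H_1\cap G$, so that group also acts amply. But $H_2\cap G$ commutes with $H_1\cap G$, and must therefore act trivially. This is a contradiction. ∎

## 6. Proof of Theorem B

A nontrivial kernel for one $n$ persists for all larger $n$. So suppose that $BK_n^{\rm bir}\to BK_n$ is injective for every $n$, and identify the two groups. We show that $(*)$ holds, contradicting Theorem 4.3.

Let $D,H_1,H_2$ be as in $(*)$. As above, choose $m$ and conjugate so that each meets $\mathcal Q$ nontrivially. Use the notation of Section 5, with $n=k+3$. We take two limits of the birational action on positive arrays.

**Restricting to $m$ rows.** For $i>m$, substitute
$$x_{j,i}=\varepsilon^{\,j+m+1-2i}x'_{j-m,i-m}$$
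in (2.2), and let $\varepsilon\to0$. The array $x'$ then evolves on its own: $t_j$ acts on it as $t_{j-m}$ for $j>m$, and trivially otherwise. The entries with $i\le m$ depend on $x'$ only through $x_{m+1,m+1}=x'_{1,1}$.

Restrict to the invariant set on which all multiplicative weights of $x'$ equal $1$. There $x'_{1,1}=1$. We obtain a subtraction-free action on the entries with $i\le m$, whose tropicalization agrees with the usual action on $\mathcal K$.

In this action, (5.1) holds multiplicatively. The row vectors have entries $b_{j,i}=x_{j,i}/x_{j-1,i}$, and the overlap factors are $1+x_{j+1,i+1}/x_{j-1,i}$.

**Taking leading terms.** Let $V=(1-\xi,\xi,\xi)\in\Delta$. Substitute $\varepsilon^{-V_{j,i}}x_{j,i}$ for $x_{j,i}$ and take leading coefficients as $\varepsilon\to0$. There is no cancellation, so this gives a subtraction-free action of the stabilizer of $V$. Its tropicalization is the germ at $V$ of the tropical action. The stabilizer contains $\mathcal P_k$, $t_{k+2}$ and $\sigma=(t_kt_{k+1})^3$.

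Write $\underline x$ for the first $k$ levels, and put
$$\hat\delta=\frac{b_{k,m-1}}{b_{k,m}},\qquad P=\frac{x_{k,m}}{x_{k,m-1}}\,b_{k+1,m}b_{k+2,m},\qquad Q=\frac{x_{k,m}}{x_{k,m-1}}\,b_{k+1,m}b_{k+3,m}.$$
The variables $\underline x,P,Q$ are algebraically independent. The group $\mathcal P_k$ acts on $\underline x$ and fixes $P,Q$. The element $t_{k+2}$ fixes $\underline x$ and exchanges $P$ and $Q$.

Repeat the six-step calculation leading to (5.2). All overlap factors tend to $1$, except at the two exchanges of the large vectors. Since $y_1+y_2=1$ at $V$, these two factors tend to $1+P$ and $1+\hat\delta P$. Hence
$$\sigma:(\underline x,P,Q)\longmapsto\Big(\underline x,\ P,\ Q\,\frac{1+P}{1+\hat\delta(\underline x)P}\Big). \tag{6.1}$$

**Two shears that do not commute.** Choose $1\ne u\in H_1\cap\mathcal Q$. By Lemma 5.1 and tropicalization, there is $g\in\mathcal P_k$ such that the rational function $f=\hat\delta\circ g$ satisfies $f\circ u\ne f$.

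The same lemma gives $v\in D\cap\mathcal P_k$ with $\hat\delta\circ v\ne\hat\delta$. Then $d=g^{-1}vg\in D$ satisfies $f\circ d\ne f$.

We have $[g^{-1}\sigma g,d]\in D$, so $[[g^{-1}\sigma g,d],u]\in H_1$. By (6.1), this element fixes $\underline x$ and $P$ and multiplies $Q$ by
$$\varphi(\underline x,P)=\frac{(1+f(u\underline x)P)\,(1+f(d\underline x)P)}{(1+f(du\underline x)P)\,(1+f(\underline x)P)}.$$
The factor $1+f(\underline x)P$ does not cancel, so $\varphi$ depends nontrivially on $P$.

Apply the same construction to $H_2$, with $t_{k+2}\sigma t_{k+2}$ in place of $\sigma$. It gives an element of $H_2$ that fixes $\underline x$ and $Q$ and multiplies $P$ by a function $\psi(\underline x,Q)$ depending nontrivially on $Q$.

If these two elements commuted, comparing their $P$-coordinates would give
$$\psi\big(\underline x,\,Q\,\varphi(\underline x,P)\big)=\psi(\underline x,Q).$$
The left side depends on $P$ and the right side does not. Thus $[H_1,H_2]\ne1$. This establishes $(*)$, contradicting Theorem 4.3, and proves Theorem B. ∎
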